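\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cyclic}[1]{\Z/#1\Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On the Effective Determination of Sets by Their Subset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FS(A)$ be the multiset of the $N=2^{|A|}$ subset sums of a multiset $A$ in an abelian group. Ciprietti and Glaudo characterized the groups in which $\FS(A)$ determines $A$ up to trivial changes of sign, and Glaudo and Kravitz described the fibers of $\FS$ in all groups without $2$-torsion. Their proofs give no efficient way of finding $A$.

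We show that, in the absence of $2$-torsion, $\FS$ can be inverted deterministically in time linear in the number of distinct subset sums, up to a factor polynomial in $|A|$ and in the bit length. With a single element of order $2$ the problem becomes NP-complete. If the $2$-primary torsion subgroup has order $2^k$, it can be solved in time $N^{k+O(1)}$, and under the Exponential Time Hypothesis the exponent must grow linearly in $k$.

The main tool is an explicit inversion formula for $\FS$. We also prove that the uniqueness theorems persist if the modulus of the Fourier transform of $\FS(A)$ is known only up to a factor smaller than $2$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

For a finite multiset $A=\{a_1,\dots,a_n\}$ in an abelian group $G$, consider the multiset
\[
\FS(A):=\Big\{\sum_{i\in I}a_i:\ I\subseteq\{1,\dots,n\}\Big\}
\]
of its $2^n$ subset sums. This paper is about the effective form of a reconstruction question:
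\begin{center}
\textit{Given $\FS(A)$, how quickly can one find $A$?}
\end{center}

We first recall what is known about uniqueness. Write $A\sim A'$ if $A'$ is obtained by changing the signs of a subset of $A$, and $A\sim_0A'$ if this subset can be chosen with sum zero. The group $G$ is \emph{$\FS$-regular} if the fibers of $\FS$ are the classes of $\sim_0$. Ciprietti and Glaudo \cite[Theorem 1.1]{CG} proved that this happens exactly when every finite order $m$ of an element of $G$ is odd and $(\cyclic m)^*$ is generated by $-1$ and $2$. Glaudo and Kravitz \cite{GK} then described the fibers in every group without elements of order $2$ (see Theorem~\ref{thm:GK}). Both proofs rest on computing the rank of a group of cyclotomic units. As pointed out in \cite[Section 1.1]{CG}, such an argument does not yield an efficient algorithm.

Over $\Z$ there is a folklore greedy algorithm: the gap between the two smallest subset sums is the least absolute value of an element of $A$, and this element can be divided out. In the presence of torsion there is no order to exploit. One cannot afford to write down the whole Fourier transform either, since $G$ may be far larger than the input. Exhaustive search is always available, because the elements of $A$ occur in $\FS(A)$, but it examines up to $2^{n^2}$ candidates. For comparison, recognizing the sets of the form $A+A$ is NP-complete already over $\Z$ \cite{AFSW}.

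\begin{definition}
An instance of the \emph{reconstruction problem} consists of a group $G$, given as a finite product of finite or infinite cyclic groups, and a multiset $S$ in $G$ of size $N=2^n$, given by listing its $M$ distinct elements and their multiplicities. Integers are written in binary, and $\ell$ bounds the bit length of $G$ and of each element of $S$. The task is to output a multiset $A$ with $\FS(A)=S$, or to report that none exists.
\end{definition}

Our main result makes the theorems of \cite{CG,GK} effective and shows what changes beyond their range. We abbreviate the Exponential Time Hypothesis as ETH.

\begin{theorem}[Complexity of the reconstruction]\label{thm:main}
Let $2^k$ be the number of elements of $G$ whose order is a power of $2$.
\begin{enumerate}
\item For $k=0$, the reconstruction problem can be solved deterministically in time $M(n+\ell)^{O(1)}$.
\item For $k=1$, deciding whether a solution exists is NP-complete.
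\item For every $k$, the problem can be solved deterministically in time $N^{k+3}(n+\ell)^{O(1)}$.
\item Assume ETH. There is $c>0$ such that, for each sufficiently large $k$, the problem cannot be solved in time $N^{ck}\ell^{O(1)}$. If $k$ is unrestricted, it cannot be solved in time $2^{cn^2/\log^4n}\ell^{O(1)}$.
\end{enumerate}
\end{theorem}

The dependence on $M$ in (1) is optimal, since the input has to be read. In an $\FS$-regular group the output identifies the $\sim_0$-class of $A$. A polynomial bound holds even if one can only add and compare elements of $G$ (Corollary~\ref{cor:blackbox}).

The lower bounds in (4) remain valid if the $N$ elements of $S$ are listed one by one. So, under ETH, no algorithm polynomial in $N$ and $\ell$ works in all abelian groups, and the exponent $n^2$ of exhaustive search is optimal up to logarithmic factors. The hard instances live in the groups $(\cyclic2)^k\oplus\cyclic9\oplus(\cyclic3)^r$. We do not determine the best exponent for narrower classes, such as cyclic groups of even order.

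The algorithm comes from two identities, which may be useful elsewhere. Let $\mu_A$ be the multiplicity function of $A$ and let $\mob$ be the M\"obius function. For a character $\chi\in\widehat G$, put
\[
F_A(\chi):=\sum_{x\in\FS(A)}\chi(x)=\prod_{a\in A}(1+\chi(a)).
\]

\begin{theorem}[Inversion formulas]\label{thm:inversion}
Let $G$ be finite of odd order. For every $g\in G$ and every subgroup $H\le G$,
\begin{align*}
\mu_A(g)+\mu_A(-g)-\mu_A(g/2)-\mu_A(-g/2)
&=2\sum_{d=1}^\infty\frac{\mob(d)}d\,\E_{\chi\in\widehat G}\,\overline{\chi(g)}\log|F_A(\chi^d)|,\\
\sum_{h\in H}\mu_A(h)
&=\frac{|G|}{\varphi(|G|)}\sum_{d\,\mid\,|G|}\frac{\mob(d)}d\,\E_{\chi\in H^\perp}\log_2|F_A(\chi^d)|.
\end{align*}
Here $\E$ denotes the average and $H^\perp$ is the group of characters trivial on $H$.
\end{theorem}

The left-hand sides are the complete invariants found in \cite{GK}. The formulas read them off from $\FS(A)$ directly, with no rank computation and no Radon transform.

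Finally, the uniqueness theorems hold under a weaker hypothesis than the equality of the subset sums.

\begin{theorem}[Stability]\label{thm:stability}
Let $G$ be an abelian group without elements of order $2$. Assume that
\[
\frac12<\Big|\frac{F_A(\chi)}{F_{A'}(\chi)}\Big|<2
\]
for every character with $F_A(\chi)F_{A'}(\chi)\neq0$. Then $\FS(A)$ is a translate of $\FS(A')$. If $G$ is $\FS$-regular, then $A\sim A'$.
\end{theorem}

The constant $2$ is optimal even when $|A|=|A'|$, as $\{0\}$ and $\{1\}$ in $\cyclic3$ show.

\subsection{Outline of the proof and structure of the paper}
The proof of Theorem~\ref{thm:main} has three steps.

\smallskip
\textit{Step 1: Inversion.} The function $\log|F_A|$ is additive in $A$, and M\"obius inversion undoes the Fourier series of $\log|1+z|$. This use of the M\"obius function goes back to Davenport's treatment of the sawtooth function \cite{Dav}. For the algorithm we need versions with $n^{O(1)}$ terms, uniformly in $G$. They are proved in Section~\ref{sec:inversion}, together with Theorem~\ref{thm:inversion}.

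\smallskip
\textit{Step 2: Removing one element.} We evaluate these formulas on a small pseudorandom set of characters. This reveals an element of a solution, unless $A$ consists of orbits of the doubling map with large additive order. In that case $\FS(A)$ fills half of the subgroup it generates, and a full Fourier transform becomes affordable. This is Section~\ref{sec:odd}.

\smallskip
\textit{Step 3: Hardness.} With $2$-torsion, $F_A$ can vanish at characters of finite order. We design a small multiset whose zeros hide all the characters rejected by a given Boolean circuit. The remaining characters impose counting constraints, as in discrete tomography (compare \cite{GGP}), and these encode $3$-SAT. This is Section~\ref{sec:hard}.

\smallskip
Sections~\ref{sec:prelim} and~\ref{sec:basic} collect background and basic facts. Theorem~\ref{thm:stability} is proved in Section~\ref{sec:stability}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

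\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Multisets and characters}
Multisets are finite, and unions add multiplicities. We put $|A\cap H|:=\sum_{h\in H}\mu_A(h)$ and $dA:=\{da:a\in A\}$. The map $\FS$ commutes with homomorphisms, and $F_A$ determines $\FS(A)$ by Fourier inversion. We write $\omega_m:=e^{2\pi i/m}$, and $[P]\in\{0,1\}$ is the truth value of a statement $P$.

If $z$ is a root of unity of odd order $m$, then $|1+z|\ge2/m$. Moreover, $1+z$ is either $2$ or an algebraic unit \cite[Section 2.3]{CG}.

\subsection{Number theory}\label{subsec:nt}
We use three classical facts.
\begin{itemize}
\item There is an effective $c_0>0$ such that $|L(1,\psi)|\ge c_0/m$ for every nonprincipal Dirichlet character $\psi$ modulo $m$ \cite[Chapter 11]{MV}.
\item The series $\sum_d\mob(d)/d$ converges when restricted to any residue class \cite{Dav}.
\item An algebraic integer whose conjugates all lie in $[-2,2]$ is conjugate to $2\cos(2\pi/q)$ for some $q\ge1$ \cite{Kro}.
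\end{itemize}

\subsection{Computation}\label{subsec:comp}
Smith normal forms, with their transformation matrices, are computable in polynomial time \cite{KB}. This provides membership tests for subgroups, and explicit cyclic decompositions of subgroups, of quotients, and of abelian groups given by generators and relations. The Fourier transform on a finite product $K$ of finite cyclic groups can be computed to $b$ bits in time $|K|(b+\log|K|)^{O(1)}$, by applying Bluestein's algorithm \cite{Blu} along each factor.

There is an absolute $\gamma_0<1$ such that, on any square number of vertices, one can construct in polynomial time an $8$-regular multigraph whose normalized adjacency operator has norm at most $\gamma_0$ on functions of mean zero \cite[Section 8]{HLW}. Passing to an even power replaces $\gamma_0$ by any $\gamma\le1/10$, and the degree by a square of size $\gamma^{-O(1)}$.

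By \cite{IPZ}, ETH is equivalent to the existence of $\delta>0$ such that no algorithm decides $3$-SAT with $m$ clauses in time $O(2^{\delta m})$.

\section{Definitions and basic facts}\label{sec:basic}

The following observation is from \cite[Lemma 3.1]{CG}.

\begin{lemma}\label{lem:flip}
Changing the signs of a subset $B\subseteq A$ translates $\FS(A)$ by $-\sum B$. Hence every translate of $\FS(A)$ that contains $0$ equals $\FS(A')$ for some $A'\sim A$.
\end{lemma}
\begin{proof}
The first claim follows from $\{0,-b\}=\{0,b\}-b$. If $0\in\FS(A)-s$, then $s=\sum B$ for some $B\subseteq A$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.5]{GK}}]\label{thm:GK}
Let $G$ have no elements of order $2$, and put $\mu:=\mu_A-\mu_{A'}$. Then $\FS(A)$ is a translate of $\FS(A')$ if and only if $\mu(g)+\mu(-g)=\mu(2g)+\mu(-2g)$ for all $g\in G$ and $\sum_{h\in H}\mu(h)=0$ for all subgroups $H$.
\end{theorem}

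\emph{From here to the end of Section~\ref{sec:odd}, $G$ is finite of odd order, $|A|=n$, and $S=\FS(A)$ has $M$ distinct elements.}

\begin{definition}
The \emph{defect} of $A$ is the even function
\[
\nu_A(g):=\mu_A(g)+\mu_A(-g)-\mu_A(g/2)-\mu_A(-g/2).
\]
The \emph{cycle} of $g\in G$ is $Z(g):=\{g,2g,\dots,2^{t-1}g\}$, where $t\ge1$ is minimal with $2^tg=\pm g$. An element $g$ is \emph{removable} if $S$ is a translate of $\FS(B\cup\{g\})$ for some $B$.
\end{definition}

Apart from $Z(0)=\{0\}$, the cycles are the sets that appear in the moves of \cite{GK}. They have defect zero. The first condition in Theorem~\ref{thm:GK} says that $\nu_A=\nu_{A'}$.

\begin{lemma}\label{lem:cycles}
The following statements hold.
\begin{enumerate}
\item If $\nu_A(g)\le0$ for all $g\in S$ of order $m$, then the elements of $A$ of order $m$ form, up to signs, a union of cycles.
\item Let $t=|Z(g)|$. Then $\ord(g)\le2^t+1$, and $\FS(Z(g))$ misses at most one element of $\gen g$. Moreover, $|F_{Z(g)}(\chi)|$ equals $2^t$ if $\chi(g)=1$, and $1$ otherwise.
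\item An element $g$ is removable if $\nu_A(g)>0$. It is also removable if $\nu_A\equiv0$ and $\gen g=\gen a$ for some $a\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\nu_A(g)>0$, then $g$ or $-g$ belongs to $A$, and hence to $S$. So the hypothesis of (1) gives $\nu_A\le0$ on all elements of order $m$. The sum of $\nu_A$ over these elements is zero, so $\nu_A$ vanishes on them. Thus $\mu_A(x)+\mu_A(-x)$ is constant on each orbit $Z(g)\cup(-Z(g))$ with $\ord(g)=m$, which proves (1).

For (2), note that $\ord(g)$ divides $2^t\pm1$ and that $\FS(Z(g))=\{0,g,\dots,(2^t-1)g\}$. If $\chi(g)\ne1$, then $F_{Z(g)}(\chi)=(1-\chi(g)^{\pm1})/(1-\chi(g))$.

The first claim of (3) follows from Lemma~\ref{lem:flip}. For the second, $A$ contains $Z(a)$ up to signs by (1). By Theorem~\ref{thm:GK}, replacing $Z(a)$ with $Z(g)$ only translates the subset sums.
\end{proof}

\begin{lemma}\label{lem:divide}
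Given $S$ and a removable $g$, one can compute in time $M(n+\ell)^{O(1)}$ a multiset of the form $\FS(B)$ such that $S$ is a translate of $\FS(B\cup\{g\})$. It has at most $M$ distinct elements.
\end{lemma}
\begin{proof}
We have $\mu_S(x)=f(x)+f(x-g)$, where $f$ is the multiplicity function of a translate of a subset sums multiset. In particular $f$ vanishes outside $S$. After sorting, split the support of $S$ into full cosets of $\gen g$ and maximal progressions of difference $g$ in the other cosets. At the first point $x$ of a progression, $f(x)=\mu_S(x)$. At a point $x$ of a full coset,
\[
2f(x)=\sum_{j=0}^{\ord(g)-1}(-1)^j\mu_S(x-jg).
\]
In both cases the recursion gives the remaining values. Finally, translate the result so that it contains $0$ and apply Lemma~\ref{lem:flip}.
\end{proof}

\begin{lemma}\label{lem:list}
Given $A$, one can list in time $4^n(n+\ell)^{O(1)}$ at most $4^n$ multisets that include every $A'$ with $\FS(A')=\FS(A)$.
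\end{lemma}
\begin{proof}
Extract cycles greedily to write $A\sim A_0\cup Z(g_1)\cup\dots\cup Z(g_s)$, where $A_0$ contains no cycle, even up to signs. The function $\mu_{A_0}(x)+\mu_{A_0}(-x)$ vanishes somewhere on each orbit $Z(g)\cup(-Z(g))$, so it is determined by $\nu_{A_0}=\nu_A$. The numbers $|A\cap H|$ determine how many elements of $A$ generate each cyclic subgroup, and therefore they determine the multiset of subgroups $\gen{g_i}$.

By Theorem~\ref{thm:GK}, we get $A'\sim A_0\cup Z(g_1')\cup\dots\cup Z(g_s')$ with $\gen{g_i'}=\gen{g_i}$. By Lemma~\ref{lem:cycles}(2) there are at most $2^{|Z(g_i)|}$ choices for each $g_i'$, and there are at most $2^n$ choices of signs.
\end{proof}

\section{Inversion formulas for subset sums}\label{sec:inversion}

Define
\[
\Lambda_A(g):=\E_{\chi\in\widehat G}\,\overline{\chi(g)}\log|F_A(\chi)|=\sum_{a\in A}\Lambda_{\{a\}}(g).
\]
This function depends only on $\FS(A)$, and it is unaffected by changes of sign in $A$. The expansion $\log|1+z|=\sum_{j\ge1}(-1)^{j-1}\re(z^j)/j$, valid for $|z|=1$ and $z\ne-1$, gives
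\begin{equation}\label{eq:series}
2\Lambda_{\{a\}}(g)=\sum_{\substack{j\ge1\\ ja=g}}\frac{(-1)^{j-1}}j+\sum_{\substack{j\ge1\\ ja=-g}}\frac{(-1)^{j-1}}j.
\end{equation}
Each sum is empty or runs over a progression with odd difference $\ord(a)$. It is therefore alternating, and \emph{each of its tails is bounded by its first term}. In particular,
\begin{equation}\label{eq:l1}
\Lambda_{\{a\}}(0)=\frac{\log2}{\ord(a)},\qquad\sum_{g\in G}|\Lambda_A(g)|\le n(1+\log|G|).
\end{equation}
If $A$ is a union of cycles up to signs, Lemma~\ref{lem:cycles}(2) yields
\begin{equation}\label{eq:sigma}
\frac{\Lambda_A(g)}{\log 2}=\sigma_A(g):=\sum_{a\in A}\frac{[g\in\gen a]}{\ord(a)}.
\end{equation}
We will also use the identity
\begin{equation}\label{eq:mob}
\sum_{d\mid l}\mob(d)(-1)^{l/d-1}=[l=1]-2[l=2],
\end{equation}
which is the M\"obius inversion of $(-1)^{j-1}=1-2[2\mid j]$.

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
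Let $z$ be a root of unity of odd order $m$. For $s>1$, absolute convergence and \eqref{eq:mob} give
\[
\sum_{d\ge1}\frac{\mob(d)}{d^s}\sum_{j\ge1}\frac{(-1)^{j-1}\re(z^{dj})}{j^s}=\re(z-2^{1-s}z^2).
\]
The inner sum depends only on $d$ modulo $m$. So the left-hand side is a finite sum of products of two Dirichlet series, both convergent at $s=1$. Letting $s$ decrease to $1$, we obtain
\[
\sum_{d\ge1}\frac{\mob(d)}d\log|1+z^d|=\re(z-z^2).
\]
Put $z=\chi(a)$, sum over $a\in A$, and average against $2\overline{\chi(g)}$. This gives the first formula.

For the second, let $a$ have order $m$ in $G/H$. Applying \eqref{eq:l1} in $G/H$ gives $\E_{\chi\in H^\perp}\log_2|1+\chi(da)|=\gcd(d,m)/m$. Furthermore,
\[
\sum_{d\,\mid\,|G|}\frac{\mob(d)\gcd(d,m)}d=\prod_{p\,\mid\,|G|}\Big(1-\frac{\gcd(p,m)}p\Big)=\frac{\varphi(|G|)}{|G|}[m=1].
\]
Summing over $a\in A$ concludes the proof.
\end{proof}

The next three lemmas are the short versions of these formulas. The first treats elements of large order.

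\begin{lemma}\label{lem:large}
If $g$ has order $m\ge5$ and $D\ge2$, then
\[
\Big|\nu_A(g)-2\sum_{d\le D}\frac{\mob(d)}d\Lambda_{dA}(g)\Big|\le n\Big(\frac{4D}m+\frac2{\sqrt D}\Big).
\]
\end{lemma}
\begin{proof}
By additivity we may assume $A=\{a\}$. Expand $\frac2d\Lambda_{\{da\}}(g)$ by \eqref{eq:series} and discard the terms with $dj>m/2$. Each of the $2D$ tails is at most $2/m$. Grouping the other terms by $l=dj$ leaves
\[
\sum_{\substack{1\le l<m/2\\ la=\pm g}}\frac{c(l)}l,\qquad c(l):=\sum_{d\mid l,\ d\le D}\mob(d)(-1)^{l/d-1}.
\]
This sum has at most one term, because $la=\pm g$ implies $\ord(a)\ge m$. By \eqref{eq:mob}, the range $l\le D$ contributes $[a=\pm g]-[2a=\pm g]=\nu_A(g)$. A term with $l>D$ contributes at most $2/\sqrt D$ in absolute value, since $l$ has at most $2\sqrt l$ divisors.
\end{proof}

For small orders we use an exact formula, which applies once the larger orders have been examined.

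\begin{lemma}\label{lem:small}
Let $g$ have order $m\ge3$. Assume that the elements of $A$ of order greater than $m$ form, up to signs, a union of cycles. Then
\[
\nu_A(g)=\frac2{\varphi(m)}\sum_{\psi}\frac1{L(1,\psi)}\sum_{u\in(\cyclic m)^*}\psi(u)\Lambda_A(ug),
\]
where $\psi$ runs over the nonprincipal Dirichlet characters modulo $m$.
\end{lemma}
\begin{proof}
We claim that, for each nonprincipal $\psi$,
\begin{equation}\label{eq:twist}
2\sum_u\psi(u)\Lambda_A(ug)=L(1,\psi)\sum_u\psi(u)\nu_A(ug).
\end{equation}
Both sides are additive in $A$. A cycle contributes zero to both, since its defect vanishes and \eqref{eq:sigma} takes the same value at all the $ug$. An element $a$ of order at most $m$ with $\gen a\ne\gen g$ also contributes zero, since $ug\notin\gen a$.

It remains to consider $a=vg$ with $v\in(\cyclic m)^*$. By \eqref{eq:series}, its contribution to the left-hand side is
\[
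(\psi(v)+\psi(-v))\sum_{j\ge1}\frac{(-1)^{j-1}\psi(j)}j=(\psi(v)+\psi(-v))(1-\psi(2))L(1,\psi).
\]
This is also its contribution to the right-hand side, so \eqref{eq:twist} holds. Since $\sum_u\nu_A(ug)=0$, the statement follows from the orthogonality of characters.
\end{proof}

\begin{lemma}\label{lem:zero}
For every $D\ge1$,
\[
\Big|\mu_A(0)-\sum_{d\le D}\frac{\mob(d)}{\varphi(d)}\sum_{q\mid d}\mob(d/q)\frac{\Lambda_{qA}(0)}{\log2}\Big|\le\frac{2n}{\sqrt D}.
\]
\end{lemma}
\begin{proof}
Let $a$ have order $m$. By \eqref{eq:l1},
\[
\frac{\Lambda_{\{qa\}}(0)}{\log2}=\frac{\gcd(q,m)}m=\frac1m\sum_{d\mid q}\varphi(d)[d\mid m].
\]
By M\"obius inversion, $a$ contributes $\frac1m\sum_{d\mid m,\,d\le D}\mob(d)$ to the double sum. This is $1$ if $m=1$ and $0$ if $1<m\le D$. If $m>D$, its absolute value is at most $2/\sqrt D$.
\end{proof}

\section{Reconstruction in groups of odd order}\label{sec:odd}

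A multiset $X$ of characters has \emph{bias} at most $\varepsilon$ if $|\E_{\chi\in X}\chi(g)|\le\varepsilon$ for all $g\ne0$. The next lemma is a standard application of the derandomized squaring of Rozenman and Vadhan \cite{RV}; see also \cite{AMNV,CMR}. We include the argument because our moduli are written in binary.

\begin{lemma}\label{lem:bias}
A multiset of characters with bias at most $\varepsilon$ can be constructed in time $(\ell/\varepsilon)^{O(1)}$.
\end{lemma}
\begin{proof}
Write $G=\bigoplus_i\cyclic{m_i}$. Consider the $t=O(\ell)$ characters $g\mapsto\omega_{m_i}^{2^jg_i}$ with $0\le j\le\log_2m_i$. For every $g\neq0$, one of them has $\re\chi(g)\le0$, and so $|1+\chi(g)|\le\sqrt2$. Adjoin $t$ trivial characters and repeat the whole list $2t$ times. The result has square size and bias at most $1-1/(4t)$.

Suppose $X$ has square size and bias at most $\lambda$. Put on $X$ a graph from Section~\ref{subsec:comp} with parameter $\gamma$, and let $X'$ consist of the products $\chi\chi'$ over its directed edges. Then $X'$ has square size. Splitting $\chi\mapsto\chi(g)$ into its mean and a function of mean zero shows that $X'$ has bias at most $\lambda':=\lambda^2+\gamma(1-\lambda^2)$.

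While $\lambda>1/4$, take $\gamma=1/10$. Then $1-\lambda'\ge\frac98(1-\lambda)$, so $O(\log(2t))$ steps, each of constant degree, reach the bound $1/4$. Starting from $\lambda=1/4$, take $\gamma=\lambda^2$ and replace the bound $\lambda$ by $2\lambda^2$. This squares $2\lambda$ at each step, so the degrees used before reaching $\varepsilon$ have product $\varepsilon^{-O(1)}$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Given $S$ and a list of $M'$ elements $g$, all the values $\Lambda_A(g)$ can be computed within $\varepsilon$ in time $(M+M')(n+\ell+1/\varepsilon)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $X$ have bias at most $\varepsilon/(2n(1+\log|G|))$. By Fourier inversion,
\[
\E_{\chi\in X}\overline{\chi(g)}\log|F_A(\chi)|=\sum_{x\in G}\Lambda_A(x)\,\E_{\chi\in X}\chi(x-g).
\]
By \eqref{eq:l1}, this differs from $\Lambda_A(g)$ by at most $\varepsilon/2$. Compute $F_A(\chi)=\sum_x\mu_S(x)\chi(x)$ once for each $\chi\in X$, and then the left-hand side for each $g$. Since $|F_A(\chi)|\ge|G|^{-n}$, polynomially many bits of precision suffice.
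\end{proof}

The lemma applies equally to $dA$ and to the image of $A$ in a quotient. Their subset sums are images of $S$, so they have at most $M$ distinct elements.

\begin{proposition}\label{prop:one}
Given $S=\FS(A)$ with $n\ge1$, a removable element can be found in time $M(n+\ell)^{O(1)}$.
\end{proposition}
\begin{proof}
Put $D:=256n^2$ and $R:=32nD$. We run the following four stages, and stop as soon as Lemma~\ref{lem:cycles}(3) provides a removable element.

\smallskip\noindent
\textbf{Stage 1: Defect at large orders.} For $g\in S$ of order greater than $R$, the error in Lemma~\ref{lem:large} is at most $1/4$. Estimate $\Lambda_{dA}(g)$ within $1/(16D)$ for all such $g$ and all $d\le D$. Rounding gives the integers $\nu_A(g)$. If one is positive, we stop. Otherwise, by Lemma~\ref{lem:cycles}(1), the elements of $A$ of order greater than $R$ form a union of cycles up to signs.

\smallskip\noindent
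\textbf{Stage 2: Defect at small orders.} Go through the odd $m$ with $3\le m\le R$ in decreasing order. Compute $\nu_A(g)$ for all $g\in S$ of order $m$ by Lemma~\ref{lem:small}. Since $|L(1,\psi)|\ge c_0/m$, accuracy $m^{-O(1)}$ suffices. The values of $\Lambda_A$ come from Lemma~\ref{lem:estimate}, and $L(1,\psi)$ is within $O(m/J)$ of its $J$-th partial sum. If no value of $\nu_A$ is positive, Lemma~\ref{lem:cycles}(1) supplies the hypothesis needed for the next $m$.

If we have not stopped, $A$ is a union of cycles up to signs. Hence $\nu_A\equiv0$ and \eqref{eq:sigma} holds.

\smallskip\noindent
\textbf{Stage 3: Cycles of small order.} Estimate $\sigma_A$ on $S$ within $1/(8n)$. Let $T$ be the set of $g\in S$ of order at most $2n$ whose estimate is at least $3/(8n)$. Every $a\in A$ of order at most $2n$ belongs to $T$, since $\sigma_A(a)\ge1/(2n)$. On the other hand, $\sigma_A\ge1/(4n)$ on $T$ and $\sum_g\sigma_A(g)=n$. So $|T|\le4n^2$.

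For each $g\in T$, compute $|A\cap\gen g|$ by applying Lemmas~\ref{lem:zero} and~\ref{lem:estimate} in $G/\gen g$; the truncation error is at most $1/8$. If some count is positive, choose $g\in T$ of minimal order with this property, and let $a\in A\cap\gen g$. Then $a\in T$ and its count is positive. By minimality $\gen a=\gen g$, so $g$ is removable.

\smallskip\noindent
\textbf{Stage 4: Cycles of large order.} Now $A\sim Z(a_1)\cup\dots\cup Z(a_s)$ with $s\le n$ and $\ord(a_i)>2n$. The subgroup generated by $S$ is $K=\gen{a_1}+\dots+\gen{a_s}$. The sum map $\prod_i\gen{a_i}\to K$ has fibers of equal size, so it does not decrease the density of a subset. By Lemma~\ref{lem:cycles}(2),
\[
\frac M{|K|}\ge\prod_{i=1}^s\Big(1-\frac1{\ord(a_i)}\Big)\ge\frac12.
\]
Scan $S$, keeping an element only if it is outside the subgroup generated by those already kept. This gives at most $\log_2|G|$ generators of $K$, and from them a cyclic decomposition.

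A fast Fourier transform on $K$ gives the integers $\log_2|F_A(\chi)|$ for all $\chi\in\widehat K$. By \eqref{eq:sigma}, applied in $K$, a second one gives the integers $|K|\sigma_A(g)$ for all $g\in K$. Choose $g$ of maximal order with $\sigma_A(g)>0$. Then $g\in\gen a$ for some $a\in A$. Since $\sigma_A(a)>0$, maximality gives $\gen g=\gen a$, so $g$ is removable.

\smallskip
We have used Lemma~\ref{lem:estimate} $n^{O(1)}$ times, with $M'\le Mn^{O(1)}$ and $1/\varepsilon\le n^{O(1)}$, and two Fourier transforms of size at most $2M$. This gives the stated running time.
\end{proof}

\begin{proposition}\label{prop:odd}
Given $S=\FS(A)$, one can find $A'$ with $\FS(A')=S$ in time $M(n+\ell)^{O(1)}$.
\end{proposition}
\begin{proof}
Alternate Proposition~\ref{prop:one} and Lemma~\ref{lem:divide} $n$ times. The removed elements form a multiset $B$ with $\FS(B)=S+s$ for some $s\in G$.

Compute $\FS(B)$ by adjoining one element at a time, storing for each distinct sum its multiplicity and one subset attaining it. There are never more than $M$ distinct sums. The equation $2^ns=\sum\FS(B)-\sum S$ determines $s$, because $|G|$ is odd. Since $0\in S$, we have stored a subset of $B$ with sum $s$. By Lemma~\ref{lem:flip}, changing its signs produces $A'$.
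\end{proof}

\section{Hardness in groups with \texorpdfstring{$2$}{2}-torsion}\label{sec:hard}

We reduce $3$-SAT to an intermediate problem in which each unknown carries $k$ bits. Let $e_1,\dots,e_k$ be the standard basis of $\F_2^k$.

\begin{definition}
A \emph{counting system} consists of an integer $k\ge1$, a finite set $V$, and $h\ge1$ \emph{tests}. The $t$-th test consists of
\begin{itemize}
\item a vector $\eta_t\in\F_2^k$ with first coordinate $1$ and at most three nonzero coordinates;
\item a family $\mathcal W_t$ of disjoint nonempty subsets of $V$, with an integer $0\le b_t(W)\le|W|$ for each $W\in\mathcal W_t$.
\end{itemize}
A \emph{solution} is a family $(x_v)_{v\in V}$ in $\F_2^k$ such that, for all $t$ and $W\in\mathcal W_t$, exactly $b_t(W)$ elements $v\in W$ satisfy $\eta_t\cdot x_v=1$.
\end{definition}

\begin{lemma}\label{lem:sat}
From an instance of $3$-SAT with $m$ clauses one can construct in polynomial time a counting system that is solvable if and only if the instance is satisfiable. Its parameters can be chosen in either of the following ways:
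\begin{enumerate}
\item $k=1$, $|V|=O(m)$, and $h=O(1)$;
\item $k=q^d+1$, $|V|=O(d^2m/q^d)$, and $h=O(dq^{d+1})$, for any given $q\ge2$ and $d\ge1$ with $q^{2d}\le m$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}
\begin{proof}
Replace a variable with $j$ occurrences by variables $y_1,\dots,y_{2j}\in\{0,1\}$ subject to $y_i+y_{i+1}=1$. Use distinct odd indices for its positive occurrences and distinct even indices for its negative ones. Replace a clause with literals $y,y',y''$ by $y+y'+y''+z+z'=3$, with new variables $z,z'$. We obtain $O(m)$ equations, each with at most five variables, and each variable occurs in at most three of them. Greedy coloring splits the equations into $11$ classes, within which they share no variable. Taking the variables as $V$ and the classes as tests proves (1).

For (2), put $Q:=q^d$. Call the elements of $\{1,\dots,q\}^d$ \emph{rows}, and call two rows adjacent if they differ in exactly one coordinate. Distribute the equations among the rows, $O(m/Q)$ to each. Color the variables greedily with $O(m/Q)$ colors, so that variables occurring in equations of the same row get different colors. Distribute the colors among the rows, $O(m/Q^2)$ to each, and call the row of its color the \emph{home} of a variable. For any rows $i,j$, at most $O(m/Q^2)$ variables have home $i$ and occur in an equation of row $j$.

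We now use the standard coordinate-by-coordinate routing. For each such variable $y$, join $i$ to $j$ by the rows $(j_1,\dots,j_l,i_{l+1},\dots,i_d)$, $0\le l\le d$. Let $P_y$ be the union of the at most three paths of $y$. It is connected and has size $O(d)$. For each $l$, a given row is the $l$-th point of the path for exactly $Q$ pairs $(i,j)$. So it belongs to $O(dm/Q)$ of the sets $P_y$. A second greedy coloring gives a map $y\mapsto v(y)$ to a set $V$ of size $O(d^2m/Q)$, such that distinct variables with the same image have disjoint sets $P_y$.

Index $e_2,\dots,e_k$ by the rows, and write $f_i$ for the vector of row $i$. We impose the following tests, omitting empty sets.
\begin{itemize}
\item The vector $e_1$, with the set $V$ and the count $0$.
\item For adjacent $i,j$: the vector $e_1+f_i+f_j$, with the set $\{v(y):i,j\in P_y\}$ and the count $0$.
\item For each row $i$ and each of the $11$ classes: the vector $e_1+f_i$, with one set for each equation of that row and class. The set is the image under $v$ of the variables of the equation, and its count is the right-hand side.
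\end{itemize}
The sets in a test of the last kind are disjoint, because $v$ is injective on $\{y:i\in P_y\}$. In a solution, the tests of the first two kinds force $f_i\cdot x_{v(y)}$ to be independent of $i\in P_y$. The remaining tests say that these values satisfy the equations. Conversely, given values satisfying the equations, set $f_i\cdot x_{v(y)}$ equal to the value of $y$ for all $i\in P_y$, and set all other coordinates to zero.
\end{proof}

\begin{proposition}\label{prop:reduction}
Given a counting system, put $s:=\lceil\log_2(|V|+1)\rceil$. For some $r=O(k+hs)$, one can in time $2^{O(r)}$ either certify that the system is unsolvable, or construct a multiset $S$ of size $2^n$, with $n=2|V|+O(r)$, in
\[
G=\F_2^k\oplus G',\qquad G':=\cyclic9\oplus\F_3^r,
\]
such that $S$ is a subset sums multiset if and only if the system is solvable.
\end{proposition}
\begin{proof}
Let $\pi:G\to G'$ be the projection. Write characters as $\chi(x,y)=(-1)^{\xi\cdot x}\chi'(y)$, with $\xi\in\F_2^k$ and $\chi'\in\widehat{G'}$. Call $\chi'$ \emph{primitive} if $\zeta:=\chi'(1,0)$ has order $9$. In that case $\chi'(j,u)=\zeta^{j+3p\cdot u}$ for a unique $p\in\F_3^r$. With $\tau(z):=(1-z)/(1+z)$, every multiset $B$ in $G$ satisfies
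\begin{equation}\label{eq:lift}
F_B(\chi)=F_{\pi(B)}(\chi')\prod_{(x,y)\in B,\ \xi\cdot x=1}\tau(\chi'(y)),
\end{equation}
and $F_{\pi(B)}(\chi')\neq0$ because $|G'|$ is odd.

\smallskip\noindent
\textbf{Step 1: A circuit.} Consider a Boolean circuit whose input is a vector $\xi\in\{0,1\}^k$ followed by $h$ blocks of $s$ bits. It accepts if, for some $t$, we have $\xi=\eta_t$ and all blocks other than the $t$-th vanish. Such a circuit needs only $O(k+hs)$ NAND gates. Indeed, compute the OR of each block, the prefix and suffix ORs of these bits, and whether $\xi$ has weight $1$, $2$ or $3$. After that, each $t$ costs $O(1)$ gates. Number the inputs and the gates from $1$ to $r$, with $\xi$ first and the output last.

\smallskip\noindent
\textbf{Step 2: A multiset that simulates the circuit.} For $x\in\F_2^k$ and an affine form $\phi(p)=c+p\cdot u$ over $\F_3$, put $(x;\phi):=(x,3c,u)\in G$. If $\chi'$ is primitive, this element has $\chi$-value $-1$ exactly when $\xi\cdot x=1$ and $\phi(p)=0$. Let $C$ consist of
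\begin{itemize}
\item[(a)] $(e_i;1)$, $(e_i;p_i)$, $(e_i+e_1;p_i-1)$ and $(e_i;p_i-2)$, for $1\le i\le k$;
\item[(b)] $(e_1;p_i-2)$ for $1\le i\le r$, and $(e_1;p_r)$;
\item[(c)] $(e_1;p_i+p_l)$, $(e_1;p_j+p_l)$ and $(e_1;p_i+p_j+p_l)$, for each gate $l$ with inputs $i,j$.
\end{itemize}
We claim that, for $\xi\ne0$, one has $F_C(\chi)\ne0$ if and only if $\chi'$ is primitive and $p$ lists the values in an accepting run whose first $k$ inputs are $\xi$.

Choose $i$ with $\xi_i=1$. The factor of $(e_i;1)$ is $1-\zeta^3$, so $\chi'$ must be primitive. If $\xi_1=0$, the other three elements in (a) exclude every value of $p_i$, and the circuit rejects as well. Let $\xi_1=1$. The factors in (b) are nonzero exactly when $p\in\{0,1\}^r$ and $p_r=1$. Given this, those in (a) are nonzero exactly when $p_i=\xi_i$ for all $i\le k$. Those in (c) are nonzero exactly when $p_l=1-p_ip_j$ at every gate. This proves the claim.

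\smallskip\noindent
\textbf{Step 3: The multiset $S$.} For each $t$, label the sets in $\mathcal W_t$ by distinct nonzero vectors of $\{0,1\}^s$. Let $V'$ be a disjoint copy of $V$. For $v\in V\cup V'$, let $w_t(v)$ be the label of the set of $\mathcal W_t$ containing $v$, or $0$ if there is none. Let $u_v\in\F_3^r$ equal $w_t(v)$ on the $t$-th block for every $t$, and zero elsewhere. Put
\[
Y:=\pi(C)\cup\{(1,u_v):v\in V\cup V'\},\qquad n:=|Y|=2|V|+O(r).
\]
For nonzero $w\in\{0,1\}^s$, let $b_t(w)$ be the count of the set labeled $w$, or $0$ if there is none. Define $b_t(0)\ge0$ by $\sum_wb_t(w)=|V|$.

We define a function $\Phi$ on $\widehat G$. If $\xi=0$, put $\Phi(\chi):=F_Y(\chi')$. If $F_C(\chi)=0$, put $\Phi(\chi):=0$. Otherwise Step 2 gives $t$ such that $\xi=\eta_t$ and only the $t$-th block $p^{(t)}$ of $p$ can be nonzero. Then put
\begin{equation}\label{eq:Phi}
\Phi(\chi):=F_Y(\chi')\frac{F_C(\chi)}{F_{\pi(C)}(\chi')}\prod_{w\in\{0,1\}^s}\tau\big(\zeta^{1+3p^{(t)}\cdot w}\big)^{b_t(w)}.
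\end{equation}
If several $t$ qualify, all blocks vanish and the product is $\tau(\zeta)^{|V|}$ for each of them.

Compute the inverse Fourier transform of $\Phi$ exactly in $\Q(\omega_9)$. This takes time $2^{O(r)}$, since $r\ge k+s$. If its values are nonnegative integers, let $S$ be the multiset with these multiplicities; its size is $\Phi(1)=2^n$. Otherwise declare the system unsolvable.

\smallskip\noindent
\textbf{Step 4: A solution gives a reconstruction.} Given a solution $(x_v)$, set $x_{v'}:=x_v+e_1$ for the copy $v'$ of $v$, and let
\[
A:=C\cup\{(x_v,1,u_v):v\in V\cup V'\}.
\]
For each $t$, exactly one of $\eta_t\cdot x_v$ and $\eta_t\cdot x_{v'}$ equals $1$. So for every $w$, including $w=0$, exactly $b_t(w)$ indices $v\in V\cup V'$ have $w_t(v)=w$ and $\eta_t\cdot x_v=1$. By \eqref{eq:lift}, $F_A=\Phi$. Hence $S$ is defined and equals $\FS(A)$.

\smallskip\noindent
\textbf{Step 5: A reconstruction gives a solution.} Suppose $\FS(B)=S$. The characters with $\xi=0$ show that $\FS(\pi(B))=\FS(Y)$. The group $G'$ is $\FS$-regular by \cite[Theorem 1.1]{CG}, since $2$ generates $(\cyclic9)^*$. After changing signs in $B$, we may therefore assume that $\pi(B)=Y$ and $|F_B|=|\Phi|$. Match the elements of $B$ with those of $Y$, and let $(x_v,1,u_v)$ be the one matched with the index $v\in V\cup V'$.

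Fix $t$, and put
\[
\Delta(w):=\big|\{v\in V\cup V':w_t(v)=w,\ \eta_t\cdot x_v=1\}\big|-b_t(w).
\]
It suffices to show that $\Delta=0$. Take $z\in\{0,1\}^s$, and let $p$ be the accepting run with inputs $\xi=\eta_t$, $p^{(t)}=z$, and all other blocks zero. Consider the three characters with these $\xi,p$ and with $\zeta=\omega_9\omega_3^i$, $i\in\cyclic3$. At each of them $|F_B|=|\Phi|\ne0$.

Now compare \eqref{eq:lift} with \eqref{eq:Phi}. For $y\in\pi(C)$ the value $\chi'(y)$ is a cube root of unity that does not depend on $i$. Writing $\lambda_i:=\log|\tau(\omega_9\omega_3^i)|$, we deduce that $\sum_w\Delta(w)\lambda_{i+z\cdot w}$ does not depend on $i$. Multiplying by $\omega_3^{-i}$ and summing over $i$ gives
\[
\Big(\sum_w\Delta(w)\omega_3^{z\cdot w}\Big)\Big(\sum_i\lambda_i\omega_3^{-i}\Big)=0.
\]
The real numbers $\lambda_i$ are the logarithms of $\tan\frac\pi9$, $\tan\frac{4\pi}9$ and $\tan\frac{2\pi}9$. They are not all equal, so the second factor is nonzero. Thus the first factor vanishes for every $z$. The matrix $(\omega_3^{z\cdot w})_{z,w\in\{0,1\}^s}$ is a tensor power of the invertible matrix $\left(\begin{smallmatrix}1&1\\1&\omega_3\end{smallmatrix}\right)$, so $\Delta=0$.
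\end{proof}

\section{Stability of the reconstruction}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Characters extend from subgroups, so we may assume that $G$ is generated by $A\cup A'$. For a character $\theta$ of finite odd order $m$, put
\[
\rho(\theta):=\frac{\prod_{a\in A}(\theta(a)+\theta(-a))}{\prod_{a\in A'}(\theta(a)+\theta(-a))}\in\Q(\omega_m).
\]
This number is real, and $|\rho(\theta)|=|F_A(\theta^2)/F_{A'}(\theta^2)|$. Its conjugates are the $\rho(\theta^u)$ with $u$ coprime to $m$, so they all have modulus in $(1/2,2)$. Each factor is $2$ or a unit. Hence $\rho(\theta)$ is $2^j$ times a unit for some $j\in\Z$, and taking the norm gives $j=0$.

It follows that $\alpha:=\rho(\theta)-\rho(\theta)^{-1}$ is an algebraic integer with all conjugates in $(-3/2,3/2)$. By Kronecker's theorem it is conjugate to some $2\cos(2\pi/q)$. The upper bound forces $q\le8$, and for $q=1,2,5,7$ some conjugate has modulus greater than $3/2$. Therefore
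\[
\alpha\in\{0,\pm1,\pm\sqrt2\}.
\]

We show that $\rho(\theta)=\pm1$ by induction on $m$. For $m=1$ it is a rational unit. For $m>1$, take a prime $p\mid m$ and a prime ideal $\mathfrak p$ of $\Z[\omega_m]$ above $p$. Write $\theta=\theta_1\theta_2$, where the order of $\theta_1$ is a power of $p$ and the order of $\theta_2$ is the prime-to-$p$ part of $m$. The values of $\theta_1$ are congruent to $1$ modulo $\mathfrak p$. All the factors defining $\rho$ are invertible modulo $\mathfrak p$, since $p$ is odd. So $\rho(\theta)\equiv\rho(\theta_2)=\pm1$, and $\alpha\in\mathfrak p$. This excludes $\pm1$ and $\pm\sqrt2$, so $\alpha=0$ and $\rho(\theta)=\pm1$.

Thus $|F_A|=|F_{A'}|$ at all characters of odd order. These are dense in $\widehat G$, which is the product of a torus and a finite group of odd order. Since $|F_A|^2=F_{A\cup(-A)}$, we get $\FS(A\cup(-A))=\FS(A'\cup(-A'))$. The conditions of Theorem~\ref{thm:GK} for this pair are those for $A,A'$ multiplied by $2$. Hence $\FS(A)$ is a translate of $\FS(A')$. The last assertion follows from Lemma~\ref{lem:flip} and the definition of $\FS$-regularity.
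\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with two remarks. First, a proposed solution can be checked in time $M(n+\ell)^{O(1)}$: build its subset sums one element at a time, and reject if more than $M$ distinct sums appear.

Second, we may assume that $G$ is finite. Replace each factor $\Z$ by $\cyclic q$, where $q$ is the least odd integer larger than $(n+1)2^{\ell+1}$. Every solution consists of elements of $S$, and the reduction is injective on sums of at most $n$ such elements. So the solutions before and after the reduction correspond, and $k$ does not change.

\smallskip\noindent
\textbf{Part (1).} Run the algorithm of Proposition~\ref{prop:odd} within its time bound and check the output. If it fails, there is no solution.

\smallskip\noindent
\textbf{Part (2).} The multiplicities are written in binary and add up to $2^n$, so $n$ is at most the input length. By the first remark, the problem is in NP. Lemma~\ref{lem:sat}(1) and Proposition~\ref{prop:reduction} reduce $3$-SAT to it with $k=1$ and $r=O(\log m)$, hence in polynomial time.

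\smallskip\noindent
\textbf{Part (3).} Write $G=T\oplus G'$ with $|T|=2^k$ and $|G'|$ odd. Solve the projected problem in $G'$ by (1), and reject if it has no solution. Otherwise Lemma~\ref{lem:list} gives at most $N^2$ candidates for the projection of $A$. Each has at most $|T|^n=N^k$ lifts to $G$. Check them all.

\smallskip\noindent
\textbf{Part (4).} Fix $k\ge3$. Apply Lemma~\ref{lem:sat}(2) with $d=1$ and $q=k-1$, and then Proposition~\ref{prop:reduction}. The reduction takes polynomial time. For large $m$ it gives $\ell=O_k(\log m)$ and $n\le Cm/k$, where $C$ is absolute. An algorithm with running time $N^{ck}\ell^{O(1)}$ would decide $3$-SAT in time $2^{cCm}m^{O_k(1)}$. This contradicts ETH if $c<\delta/C$. When $ck\ge1$, the same bound covers writing out all the $N$ elements of $S$.

For unrestricted $k$, take $q=2$ and $d=\lfloor\frac12\log_2m\rfloor$. Then $r$, $n$ and $\ell$ are all $O(\sqrt m\log^2m)$. The reduction, including writing out $S$, takes time $2^{o(m)}$. Since $n^2/\log^4n=O(m)$, a running time $2^{cn^2/\log^4n}\ell^{O(1)}$ contradicts ETH when $c$ is small enough.
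\end{proof}

For a polynomial bound, the group need not be finitely generated, and no coordinates are required.

\begin{corollary}\label{cor:blackbox}
Let $G$ be any abelian group without elements of order $2$. The reconstruction problem in $G$ can be solved with $O(M^3)$ additions and equality tests in $G$, and $(M+n)^{O(1)}$ further time.
\end{corollary}
\begin{proof}
Consider the abelian group with a generator $\bar x$ for each distinct $x\in S$, and a relation $\bar x+\bar y=\bar z$ whenever $x+y=z$ in $G$. Let $U$ be its quotient by its $2$-primary torsion subgroup. A cyclic decomposition of $U$ is computable in time $M^{O(1)}$. Since $G$ has no $2$-torsion, $\bar x\mapsto x$ defines a homomorphism $U\to G$. It sends a solution for $\bar S:=\{\bar x:x\in S\}$ to a solution for $S$.

Conversely, let $S=\FS(A)$. For $B\subseteq A$ and $a\in A\setminus B$, the elements $\sum B$, $a$ and $\sum B+a$ all belong to $S$. As $\bar0=0$, induction gives $\overline{\sum B}=\sum_{b\in B}\bar b$. So $\bar S=\FS(\{\bar a:a\in A\})$, and it suffices to apply Theorem~\ref{thm:main}(1) in $U$.
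\end{proof}

\begin{thebibliography}{AMNV}

\bibitem[AFSW]{AFSW} A. Abboud, N. Fischer, R. Safier, and N. Wallheimer, \emph{Recognizing sumsets is NP-complete}, arXiv:2410.18661.

\bibitem[AMNV]{AMNV} V. Arvind, P. Mukhopadhyay, P. Nimbhorkar, and Y. Vasudev, \emph{Near-optimal expanding generating sets for solvable permutation groups}, arXiv:1201.3181.

\bibitem[Blu]{Blu} L. Bluestein, \emph{A linear filtering approach to the computation of discrete Fourier transform}, IEEE Trans. Audio Electroacoust. 18 (1970), 451--455.

\bibitem[CMR]{CMR} S. Chen, C. Moore, and A. Russell, \emph{Small-bias sets for nonabelian groups: derandomizing the Alon--Roichman theorem}, arXiv:1304.5010.

\bibitem[CG]{CG} A. Ciprietti and F. Glaudo, \emph{On the determination of sets by their subset sums}, Combinatorial Theory 5 (3) (2025), \#5; arXiv:2301.04635, whose numbering we follow.

\bibitem[Dav]{Dav} H. Davenport, \emph{On some infinite series involving arithmetical functions (II)}, Quart. J. Math. 8 (1937), 313--320.

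\bibitem[GGP]{GGP} R. J. Gardner, P. Gritzmann, and D. Prangenberg, \emph{On the computational complexity of reconstructing lattice sets from their X-rays}, Discrete Math. 202 (1999), 45--71.

\bibitem[GK]{GK} F. Glaudo and N. Kravitz, \emph{Reconstructing a set from its subset sums: $2$-torsion-free groups}, Discrete Analysis 2024:14; arXiv:2305.11062.

\bibitem[HLW]{HLW} S. Hoory, N. Linial, and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem[IPZ]{IPZ} R. Impagliazzo, R. Paturi, and F. Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. 63 (2001), 512--530.

\bibitem[KB]{KB} R. Kannan and A. Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8 (1979), 499--507.

\bibitem[Kro]{Kro} L. Kronecker, \emph{Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten}, J. Reine Angew. Math. 53 (1857), 173--175.

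\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem[RV]{RV} E. Rozenman and S. Vadhan, \emph{Derandomized squaring of graphs}, APPROX--RANDOM 2005, Lecture Notes in Comput. Sci. 3624, 436--447.

\end{thebibliography}

\end{document}
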